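\documentclass[letterpaper,11pt]{article}

\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[top=2.2cm, left=2.3cm, bottom=2.2cm, right=2.3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremapp}{Theorem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\dH}{d_\textnormal{H}}
\newcommand{\HH}{\textnormal{H}}
\newcommand{\CA}{\textnormal{C}_1}
\newcommand{\CAz}{\textnormal{C}_0}
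\newcommand{\HS}{\textnormal{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Zero-Error Capacity Beyond the Plotkin Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zero-error capacity of the $q$-ary Hamming channel, where an adversary may
change a prescribed number of symbols in each block of length $n$, is studied
in the range governed by the Plotkin bound. When the required relative distance
exceeds $1-1/q$ by $\eps$, one block carries at most $1+1/\eps$ messages,
however long it is. It is shown that two blocks carry at least $\eps^{-4+o(1)}$
messages whenever $n \ge \eps^{-2}$. The zero-error capacity is therefore
asymptotically at least twice the one-shot capacity, and the Shannon capacity
of a graph can be almost the square of Schrijver's number $\vartheta'$. The
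codes are built from random points on a sphere, together with a second family
of vectors fitted to the pairs that these points leave unseparated. This step
is shown to be optimal up to lower-order factors. Whether the Shannon capacity
is bounded by some function of $\vartheta'$ is not decided.
\end{abstract}

\section{Introduction}\label{intr}

In this paper, we ask how much is gained by using an adversarial channel
repeatedly when the adversary is strong enough for the Plotkin bound to apply.
We consider the most familiar such channel, in which a fixed number of the
symbols of each block may be changed. We show that coding across just two
blocks asymptotically doubles the rate that the Plotkin bound allows for one.

Shannon~\cite{shannon} introduced the zero-error capacity in 1956. In the
language of graphs, one use of a channel is described by the independence
number $\alpha$ of its confusability graph, and repeated use by the Shannon
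capacity $\Theta$. Lov\'asz~\cite{lovasz} proved that $\Theta \le \vartheta$,
where $\vartheta$ is the value of a semidefinite program. A nonnegativity
constraint, added by Schrijver~\cite{schrijver} and by McEliece, Rodemich and
Rumsey~\cite{mrr}, gives a number $\vartheta'$ with
$\alpha \le \vartheta' \le \vartheta$. For Hamming channels $\vartheta'$ is
Delsarte's linear programming bound~\cite{delsarte}, which contains the Plotkin
bound~\cite{plotkin}. The constraint matters a great deal here: in the Plotkin
range $\vartheta'$ stays bounded as the block length grows, whereas $\vartheta$
grows exponentially (see~\cite{polyanskiy} for the binary case).

It is thus important to know how far $\Theta$ can exceed $\vartheta'$. Bi and
Tang~\cite{bitang} asked whether it can do so at all. Sason~\cite{sason} showed
that it can, using a Hamming graph on $32$ vertices with $\vartheta'=4$ and
$\Theta \ge \sqrt{20}$. Lexicographic powers of this graph satisfy
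$\Theta \ge (\vartheta')^{1.08}$. Other polynomial separations can be extracted
from gaps between the two theta functions~\cite{polyanskiy,balla} and from the
results of~\cite{acin} on strong products, but none that we know of reaches the
exponent $2$. The recent superexponential lower bound for multicolor Ramsey
numbers~\cite{openai} implies, by~\cite{emt}, that no function of $\alpha$
bounds $\Theta$. It does not control $\vartheta'$.

Upper bounds are scarce. Ravagnani and Kschischang~\cite{rk} proved that the
Singleton bound holds for the zero-error capacity of Hamming channels, and gave
a binary channel on which two uses beat the product of one-shot codes. In the
Plotkin range, bounds that do not depend on the block length follow from the
geometric lemma of~\cite{balister} and from the work of Narang and
Tang~\cite{narangtang}. The resulting bounds on the rate grow with the number of
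channel uses, and so do not bound the capacity.

The contributions of this paper are organized as follows. In
Section~\ref{secchannels} we define the channels and recall the one-shot bound.
In Section~\ref{secsystems} we describe codes for two channel uses
geometrically, as pairs of unit vectors that we call ``obtuse systems''. We
show how to equalize the margins of the two vectors, and how to round a system
to a code over any alphabet.

The main construction is in Section~\ref{secconstruction}. We take $N$ random
points on a sphere of dimension $N^{o(1)}$. These separate about half of the
pairs with margin $N^{-o(1)}$. We then separate \emph{all} the other pairs with
margin $N^{-1/2-o(1)}$, where a simplex would give only about $1/N$. The key
tool is a bounded function that equals $1$ on the unseparated pairs and is
orthogonal to all polynomials of low degree.

Section~\ref{secbounds} contains the main results. Theorem~\ref{mainthm} gives
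the doubling of the rate for Hamming channels. Corollary~\ref{corschrijver}
shows that the confusability graphs of these channels satisfy
$\Theta \ge (\vartheta')^{2-o(1)}$, and Corollary~\ref{corgraphs} gives graphs
on $M$ vertices for which $\vartheta'$ is at most $M^{1/4+o(1)}$ on both the
graph and its complement. We stop short of determining the capacity. In
particular, we do not know whether it stays bounded as the block length grows.
This and other open problems are discussed in Section~\ref{secconcl}.

Several ingredients are borrowed. Covering all pairs by a graph and its
complement is a classical source of large capacities~\cite{alonorlitsky,alon}.
Random samples of the sphere were used in~\cite{fls} to separate the vector
chromatic number~\cite{kms} from the chromatic number. Perturbing the identity
by a matrix of small norm is the method of Juh\'asz~\cite{juhasz} for random
graphs. Our function with vanishing moments is obtained from the reflection of
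Hestenes~\cite{hestenes}, and the rounding uses random hyperplanes as
in~\cite{gw}.

\section{Hamming Channels}\label{secchannels}

This section fixes the terminology and recalls the one-shot bound. Its content
is known. We describe channels by fan-out sets, as in~\cite{rk}.

\subsection{Codes and Capacities}

\begin{definition}
A \textbf{channel} $\Omega:\mX \dto \mY$ between finite sets assigns a
non-empty \textbf{fan-out set} $\Omega(x) \subseteq \mY$ to each $x \in \mX$. A
code $\mC \subseteq \mX$ is \textbf{good} if its elements have pairwise
disjoint fan-out sets. The \textbf{one-shot capacity} $\CA(\Omega)$ is the
maximum of $\log_2|\mC|$ over all good codes. The channel $\Omega^k$ has
fan-out sets $\Omega(x^1)\times\cdots\times\Omega(x^k)$, and the
\textbf{zero-error capacity} of $\Omega$ is
$\CAz(\Omega):=\sup_{k \ge 1}\CA(\Omega^k)/k$.
\end{definition}

In the \textbf{confusability graph} $G_\Omega$, two distinct inputs are
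adjacent when their fan-out sets meet. We have
$\CA(\Omega)=\log_2\alpha(G_\Omega)$ and $\CAz(\Omega)=\log_2\Theta(G_\Omega)$,
where $\Theta(G):=\sup_k \alpha(G^{\boxtimes k})^{1/k}$ and $\boxtimes$ denotes
the strong product.

\begin{notation}\label{nothamming}
Throughout, $\mA=\{1,...,q\}$ with $q \ge 2$, and $\dH$ is the Hamming
distance. The \textbf{Hamming channel} $\HH_{n,t}:\mA^n \dto \mA^n$ is given by
$\HH_{n,t}(x):=\{y : \dH(x,y) \le t\}$. For $0<\eps \le 1/q^2$ we write
$$\HH\langle n,\eps\rangle:=\HH_{n,t}, \qquad \mbox{where } t:=\left\lceil
\left(1-1/q+\eps\right) n/2 \right\rceil.$$
\end{notation}

Two Hamming balls of radius $t$ meet exactly when their centers are at distance
at most $2t$. Hence a code is good for $\HH_{n,t}^k$ if and only if any two
distinct codewords are at distance at least $2t+1$ in one of the $k$ blocks.
The block may depend on the pair.

\begin{example}
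Let $q=2$. One use of $\HH_{4,1}$ carries $2$ messages, and two uses carry at
least $5$; see~\cite{rk}. For $\HH_{5,1}$ the corresponding numbers are $4$ and
$20$; see~\cite{sason}.
\end{example}

\subsection{Schrijver's Number and the Plotkin Bound}

\begin{definition}
\textbf{Schrijver's number} $\vartheta'(G)$ is the maximum of
$\sum_{x,y}Z_{xy}$ over all real positive semidefinite matrices $Z$, indexed by
the vertices of $G$, that have trace $1$, have nonnegative entries, and satisfy
$Z_{xy}=0$ whenever $x$ and $y$ are adjacent.
\end{definition}

If $I$ is an independent set, the matrix with entries $1/|I|$ on $I \times I$
and $0$ elsewhere is feasible. Thus $\alpha(G) \le \vartheta'(G)$.

\begin{lemma}\label{lemvector}
Let $\mu>0$. Assume that there are unit vectors $w_x$, one for each vertex of
$G$, such that $\ip{w_x}{w_y} \le -\mu$ whenever $x$ and $y$ are distinct and
non-adjacent. Then $\vartheta'(G) \le 1+1/\mu$.
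\end{lemma}

\begin{proof}
Let $Z$ be feasible, and let $s$ be the sum of its entries. The inner product
of two positive semidefinite matrices is nonnegative. Therefore
$0 \le \sum_{x,y}Z_{xy}\ip{w_x}{w_y} \le 1-\mu(s-1)$.
\end{proof}

\begin{proposition}[Plotkin bound]\label{propplotkin}
Let $\HH=\HH\langle n,\eps\rangle$. Then
$2^{\CA(\HH)} \le \vartheta'(G_\HH) \le 1+1/\eps$.
\end{proposition}

\begin{proof}
Take unit vectors $f_1,...,f_q$ with pairwise inner products $-1/(q-1)$, and
put $w_x:=n^{-1/2}(f_{x_1},...,f_{x_n})$. Then
$\ip{w_x}{w_y}=1-\frac{q}{q-1}\,\dH(x,y)/n$. If $x$ and $y$ are distinct and
non-adjacent, then $\dH(x,y)/n \ge 1-1/q+\eps$, and so
$\ip{w_x}{w_y} \le -\eps$. We conclude by Lemma~\ref{lemvector}.
\end{proof}

\section{Obtuse Systems}\label{secsystems}

The proof of Proposition~\ref{propplotkin} turns each block of a codeword into
a unit vector. In this section we study the configurations that arise in this
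way from two channel uses, and we show how to pass from them back to codes.

\subsection{Definition and an Upper Bound}

\begin{definition}\label{defsystem}
Let $0<\mu,\nu \le 1$. An (\textbf{obtuse}) \textbf{$(\mu,\nu)$-system} on a
finite set $X$ is a family $(u_x,v_x)_{x \in X}$ of pairs of unit vectors, in
Euclidean spaces of any finite dimension, such that
$$\ip{u_x}{u_y} \le -\mu \quad \mbox{or} \quad \ip{v_x}{v_y} \le -\nu \qquad
\mbox{for all distinct $x,y \in X$.}$$
Its \textbf{size} is $|X|$, and its \textbf{margins} are $\mu$ and $\nu$. The
system is \textbf{exact} if the condition still holds when the second
inequality is replaced by the equality $\ip{v_x}{v_y}=-\nu$.
\end{definition}

\begin{example}\label{exsimplices}
Let $a,b \ge 2$ and $X:=\{1,...,a\}\times\{1,...,b\}$. Let $u_{(i,j)}$ be the
$i$-th vertex of a regular simplex with $a$ vertices, and let $v_{(i,j)}$ be
the $j$-th vertex of one with $b$ vertices, both centered at the origin. This
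is an exact system with $\mu=1/(a-1)$ and $\nu=1/(b-1)$. Its size
$(1+1/\mu)(1+1/\nu)$ is the product of two Plotkin bounds.
\end{example}

For exact systems, the next result shows that Example~\ref{exsimplices} can be
improved by at most a further factor of $1+1/\nu$. The proof is a squaring
argument of the kind used in~\cite{balla}.

\begin{proposition}\label{propupper}
An exact $(\mu,\nu)$-system has size at most $(1+1/\mu)(1+1/\nu)^2$.
\end{proposition}

\begin{proof}
Let $M$ be the size, and define
$F_{xy}:=(\ip{u_x}{u_y}+\mu)(\ip{v_x}{v_y}+\nu)^2$. By exactness,
$F_{xy} \le 0$ for $x \neq y$. Expanding the product writes $F_{xy}-\mu\nu^2$
as a nonnegative combination of entrywise products of Gram matrices. These are
positive semidefinite by the Schur product theorem. Hence
\begin{equation*}
\mu\nu^2M^2 \le \sum_{x,y}F_{xy} \le M(1+\mu)(1+\nu)^2. \qedhere
\end{equation*}
\end{proof}

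\subsection{Balancing the Margins}

The two uses of a channel face the same adversary, and so we need systems with
equal margins. We obtain them by nesting a system inside a copy of itself, with
the roles of the two vectors exchanged.

\begin{proposition}\label{propbalance}
If there is a $(\mu,\nu)$-system of size $N$, then there is a
$(\mu\nu/3,\mu\nu/3)$-system of size $N^2$.
\end{proposition}

\begin{proof}
Let $(u_x,v_x)_{x \in X}$ be the given system, and let $(e_x)_{x \in X}$ be
orthonormal. For $(x,z) \in X^2$ define the unit vectors
$$U_{(x,z)}:=\left(\sqrt{\nu/3}\;u_x,\ \sqrt{1-\nu/3}\;e_x\otimes v_z\right),
\qquad
V_{(x,z)}:=\left(\sqrt{\mu/3}\;v_x,\ \sqrt{1-\mu/3}\;e_x\otimes u_z\right).$$
Take $(x,z) \neq (x',z')$. If $x \neq x'$, the two inner products are
$(\nu/3)\ip{u_x}{u_{x'}}$ and $(\mu/3)\ip{v_x}{v_{x'}}$, and one of them is at
most $-\mu\nu/3$.

Now assume $x=x'$, so that $z \neq z'$. If $\ip{v_z}{v_{z'}} \le -\nu$, then
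$$\ip{U_{(x,z)}}{U_{(x,z')}} \le \nu/3-(1-\nu/3)\nu \le -\nu/3 \le -\mu\nu/3.$$
Otherwise $\ip{u_z}{u_{z'}} \le -\mu$, and the same computation gives
$\ip{V_{(x,z)}}{V_{(x,z')}} \le -\mu/3 \le -\mu\nu/3$.
\end{proof}

\subsection{From Systems to Codes}

\begin{proposition}\label{propround}
Assume that there is a $(\lambda,\lambda)$-system on a set $X$ of size
$M \ge 2$. Let $\theta:=\lambda/q^2$, and let $n$ be an integer with
$n\theta^2 \ge 2\ln M$. Then there are words $c_x,c'_x \in \mA^n$, for
$x \in X$, such that
$$\max\{\dH(c_x,c_y),\,\dH(c'_x,c'_y)\} \ge (1-1/q+\theta/2)\,n \qquad
\mbox{for all distinct $x,y \in X$.}$$
\end{proposition}

\begin{proof}
For $b \in \{-1,1\}$, let $P_b$ be the distribution on $\mA$ with
$P_b(1)=(1+b)/q$, $P_b(2)=(1-b)/q$, and $P_b(i)=1/q$ for $i \ge 3$. Independent
samples from $P_b$ and $P_{b'}$ coincide with probability $1/q+2bb'/q^2$.

We construct the $n$ coordinates of the words $c_x$ independently. For each
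coordinate, draw a standard Gaussian vector $\gamma$, and let $b_x$ be the sign
of $\ip{\gamma}{u_x}$. Then draw the symbol of $c_x$ from $P_{b_x}$,
independently for each $x$. The words $c'_x$ are constructed in the same way
from the $v_x$'s.

Let $x \neq y$, and assume without loss of generality that
$\ip{u_x}{u_y} \le -\lambda$. A random hyperplane separates two unit vectors
with probability equal to their angle divided by $\pi$. Hence
$\E[b_xb_y]=\frac{2}{\pi}\arcsin\ip{u_x}{u_y} \le -2\lambda/\pi$, and $c_x$ and
$c_y$ differ in each coordinate with probability at least $1-1/q+4\theta/\pi$.
By Hoeffding's inequality, the pair violates the required bound with
probability at most
$$\exp\left(-2n(4/\pi-1/2)^2\theta^2\right) \le \exp(-n\theta^2) \le M^{-2}.$$
There are fewer than $M^2$ pairs, and so some outcome works for all of them.
\end{proof}

\section{Construction of Large Systems}\label{secconstruction}

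In this section we show that Proposition~\ref{propupper} is nearly attained,
with a first margin that is almost free.

\subsection{Statement and Method}

\begin{theorem}\label{thmsystem}
Let $m \ge 2$ be an integer, and let $N:=2^{m^2}$. There is an exact
$(\mu,\nu)$-system of size $N$ with
$$\mu=2^{-2m} \qquad \mbox{and} \qquad \nu=2^{-11m}N^{-1/2}.$$
\end{theorem}

For these margins, Example~\ref{exsimplices} has size $2^{O(m)}\sqrt N$, while
Proposition~\ref{propupper} allows at most $2^{O(m)}N$. The theorem is
therefore optimal among exact systems, up to a factor $2^{O(\sqrt{\log N})}$.

The method is as follows. The $u_x$'s will be random points on a sphere.
Suppose that $B$ is a symmetric matrix with zero diagonal whose entry is $1$ on
every pair with $\ip{u_x}{u_y}>-\mu$. If $\nu\|B\| \le 1$, where $\|\cdot\|$ is
the operator norm, then $I-\nu B$ is the Gram matrix of suitable vectors $v_x$.
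The entries of $B$ on the other pairs are ours to choose, and we need to choose
them so that $\|B\|$ is close to $\sqrt N$. Putting $-1$ on these pairs does not
work, because $B$ then correlates with the Gram matrix of the $u_x$'s, which
has low rank. We will instead cancel the correlation with every low-degree
polynomial in $\ip{u_x}{u_y}$.

\begin{notation}
Let $d \ge 5$ be an integer, and let $\sigma$ be the uniform probability
measure on the unit sphere of $\R^d$. We denote by $T$ the inner product of two
independent points drawn from $\sigma$. Its density is
$\rho(s)=\rho(0)(1-s^2)^{(d-3)/2}$ for $|s| \le 1$, and $\rho(s)=0$ otherwise.
In particular, $\rho$ is even and is non-increasing on $[0,\infty)$. We set
$\tau:=1/(3\sqrt d)$.
\end{notation}

\subsection{A Function with Vanishing Moments}

\begin{lemma}\label{lemfunction}
For every integer $j \ge 2$ there is a measurable function $g:\R \to \R$ with
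the following properties:
\begin{enumerate}\setlength\itemsep{0em}
\item \label{g1} $g(s)=1$ for all $s>-\tau$,
\item \label{g2} $|g(s)| \le 2\cdot 16^j$ for all $s$,
\item \label{g3} $\E[g(T)p(T)]=0$ for every polynomial $p$ of degree less than
$j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1 \le k \le j$, put $r_k:=2j/k \ge 2$. Lagrange interpolation at the nodes
$-1/r_k$ shows that every polynomial $p$ of degree less than $j$ satisfies
$$p(1)=\sum_{k=1}^j c_k\,p(-1/r_k), \qquad \mbox{where }
c_k:=\prod_{\substack{1 \le i \le j \\ i \neq k}}\frac{2j+i}{i-k}.$$
Applying this to the polynomial $s \mapsto p(sb-\tau)$, we obtain
\begin{equation}\label{eqlagrange}
p(b-\tau)=\sum_{k=1}^j c_k\,p(-\tau-b/r_k) \qquad \mbox{for all $b \in \R$.}
\end{equation}
We have $|c_k|=\binom{3j}{j}\binom{j}{k}\frac{k}{2j+k}$, and therefore
\begin{equation}\label{eqcoeff}
\sum_{k=1}^j r_k|c_k| \le \binom{3j}{j}\sum_{k=1}^j\binom{j}{k} \le 16^j.
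\end{equation}

We claim that
\begin{equation}\label{eqdominate}
\rho(rb-\tau) \le 2\rho(\tau+b) \qquad \mbox{for all $r \ge 2$ and $b \ge 0$.}
\end{equation}
If $b \ge 2\tau$, then $rb-\tau \ge \tau+b$, and the claim follows from the
monotonicity of $\rho$. If $b<2\tau$, then $\tau+b<d^{-1/2}$. Bernoulli's
inequality gives $\rho(\tau+b) \ge \rho(0)(1-1/d)^{(d-3)/2} \ge \rho(0)/2$, and
the claim follows because $\rho(0)$ is the maximum of $\rho$.

For $b \ge 0$, let $\Phi(b):=\sum_{k=1}^j r_kc_k\,\rho(r_kb-\tau)$. Define $g$
on $(-\tau,\infty)$ by property~\ref{g1}, and for $b \ge 0$ set
$$g(-\tau-b):=\left\{\begin{array}{ll}-\Phi(b)/\rho(\tau+b) & \mbox{ if }
\rho(\tau+b)>0,\\ 0 & \mbox{ otherwise.}\end{array}\right.$$
By (\ref{eqcoeff}) and (\ref{eqdominate}) we have
$|\Phi(b)| \le 2\cdot 16^j\rho(\tau+b)$. This proves property~\ref{g2}, and it
also shows that $g(-\tau-b)\rho(\tau+b)=-\Phi(b)$ for all $b \ge 0$. Finally,
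let $p$ have degree less than $j$. A change of variable in each summand,
followed by (\ref{eqlagrange}), gives
\begin{align*}
\int_{-\infty}^{-\tau}g(s)p(s)\rho(s)\,ds
&= -\sum_{k=1}^j c_k\int_0^\infty p(-\tau-b)\,\rho(r_kb-\tau)\,r_k\,db\\
&= -\int_0^\infty\sum_{k=1}^j c_k\,p(-\tau-b/r_k)\,\rho(b-\tau)\,db
\;=\; -\int_{-\tau}^\infty p(s)\rho(s)\,ds.
\end{align*}
Since $g=1$ on $(-\tau,\infty)$, this is property~\ref{g3}.
\end{proof}

The vanishing moments make the integral operator associated with $g$ very
small. The facts on spherical harmonics used in the next proof can be found
in~\cite[Chapter 2]{atkinson}.

\begin{lemma}\label{lemoperator}
Let $j$ and $g$ be as in Lemma~\ref{lemfunction}, and put $A:=2\cdot 16^j$. The
operator $K$ on $L^2(\sigma)$ defined by
$(Kf)(x):=\int g(\ip{x}{y})f(y)\,d\sigma(y)$ satisfies
$\|K\| \le A\,(j/d)^{j/2}$.
\end{lemma}

\begin{proof}
The space $L^2(\sigma)$ is the orthogonal sum of the spaces $\mH_i$ of
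spherical harmonics of degree $i \ge 0$. By the Funk--Hecke formula, $K$ acts
on $\mH_i$ as multiplication by $\lambda_i=\E[g(T)Q_i(T)]$, where $Q_i$ is a
polynomial of degree $i$. Thus $\lambda_i=0$ for $i<j$. Computing the
Hilbert--Schmidt norm of $K$ in two ways, we find
$$\sum_{i \ge 0}\lambda_i^2\dim\mH_i=\|K\|_\HS^2=\E[g(T)^2] \le A^2.$$
For $i \ge j$ we have
$$\dim\mH_i=\binom{d+i-2}{i}+\binom{d+i-3}{i-1} \ge \binom{d+j-2}{j} \ge
(d/j)^j.$$
Therefore $|\lambda_i| \le A(j/d)^{j/2}$ for every $i$.
\end{proof}

\subsection{Sampling the Sphere}

It remains to pass from the operator $K$ to a finite matrix. The following
lemma does this at the cost of a logarithmic factor. It is proved in
Appendix~\ref{Appe}.

\begin{lemma}\label{lemsample}
Let $N \ge 2$ and $A>0$. Let $\kappa$ be a symmetric measurable real kernel on
a probability space, with $|\kappa| \le A$ everywhere, whose integral operator
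$K$ satisfies $\|K\| \le A/N$. Then there are points $z_1,...,z_N$ such that
the $N \times N$ matrix $B$ with $B_{xx}=0$ and $B_{xy}=\kappa(z_x,z_y)$ for
$x \neq y$ satisfies
$$\|B\| \le 4A\sqrt{N(4+\ln N)}.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmsystem}]
Take $j:=2m$ and $d:=2m\cdot 2^m$. Let $g$ be the function of
Lemma~\ref{lemfunction}, so that $A=2^{8m+1}$. Since $(j/d)^{j/2}=1/N$,
Lemma~\ref{lemoperator} gives $\|K\| \le A/N$. We can therefore apply
Lemma~\ref{lemsample} to the kernel $g(\ip{\cdot}{\cdot})$. We obtain unit
vectors $u_1,...,u_N \in \R^d$ for which the matrix $B$ with zero diagonal and
off-diagonal entries $g(\ip{u_x}{u_y})$ satisfies
$$\|B\| \le 2^{8m+3}\sqrt{N(4+m^2)} \le 2^{9m+3}\sqrt N \le 2^{11m}\sqrt N
=1/\nu.$$
Hence $I-\nu B$ is positive semidefinite with unit diagonal. It is the Gram
matrix of unit vectors $v_1,...,v_N$.

Since $18m \le 8^m$, we have $9d \le 16^m$, that is, $\tau \ge \mu$. Now let
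$x \neq y$. If $\ip{u_x}{u_y} \le -\tau$, then $\ip{u_x}{u_y} \le -\mu$.
Otherwise $B_{xy}=1$, and so $\ip{v_x}{v_y}=-\nu$.
\end{proof}

\begin{corollary}\label{corbalanced}
For every integer $m \ge 2$ there is a $(\lambda,\lambda)$-system of size
$2^{2m^2}$, with $\lambda=2^{-m^2/2-14m}$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thmsystem} with Proposition~\ref{propbalance}, and observe
that $\mu\nu/3=2^{-m^2/2-13m}/3 \ge \lambda$.
\end{proof}

\section{Bounds on the Capacity}\label{secbounds}

We now apply the systems of Section~\ref{secconstruction}, first to Hamming
channels and then to Schrijver's number.

\subsection{Two Uses of a Hamming Channel}

\begin{theorem}\label{mainthm}
Let $q \ge 2$, $0<\eps \le 1/q^2$ and $n \ge \eps^{-2}$. Put
$\HH:=\HH\langle n,\eps\rangle$ and $L:=\log_2(1/(q^2\eps))$. Then
$$\CA(\HH) \le \log_2(1+1/\eps) \qquad \mbox{and} \qquad
\CA(\HH^2) \ge 4L-91\sqrt L.$$
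In particular, $\CAz(\HH) \ge 2L-46\sqrt L$. Thus for fixed $q$ and
$\eps \to 0$ we have, uniformly in $n \ge \eps^{-2}$,
$$\CAz(\HH) \ge (2-o(1))\log_2(1/\eps) \ge (2-o(1))\,\CA(\HH).$$
\end{theorem}

\begin{proof}
The first inequality is Proposition~\ref{propplotkin}. For the second, let
$m:=\lfloor\sqrt{2L}\rfloor-15$. If $m<2$, then $\sqrt{2L}<17$ and
$4L-91\sqrt L \le 0$, so that there is nothing to prove. Assume $m \ge 2$, and
take the system of Corollary~\ref{corbalanced}. It has size $M=2^{2m^2}$ and
margins $\lambda=2^{-m^2/2-14m}$.

Since $m^2/2+15m \le (m+15)^2/2 \le L$, the number $\theta:=\lambda/q^2$
satisfies
$$\theta \ge 2^{m-L}/q^2=2^m\eps.$$
Therefore $n\theta^2 \ge 4^m \ge 4m^2 \ge 2\ln M$, and
Proposition~\ref{propround} applies. It gives $M$ words
$(c_x,c'_x) \in \mA^n\times\mA^n$, any two of which are at distance at least
$(1-1/q+\theta/2)n$ in one of the two blocks. Let $t$ be as in
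Notation~\ref{nothamming}. Using $\theta/2 \ge 2\eps$ and
$\eps n \ge 1/\eps \ge 4$, we obtain
$$(1-1/q+\theta/2)\,n \ge (1-1/q+\eps)\,n+4>2t+1.$$
The $M$ words thus form a good code for $\HH^2$. Since $m>\sqrt{2L}-16>0$, we
conclude that
$$\CA(\HH^2) \ge 2m^2 \ge 4L-64\sqrt{2L} \ge 4L-91\sqrt L.$$
The remaining statements follow from $\CAz(\HH) \ge \CA(\HH^2)/2$.
\end{proof}

\begin{example}
Take $q=2$ and $\eps=n^{-1/2}$, so that the adversary may change about
$n/4+\sqrt n/2$ bits in each block. One block then carries at most
$\sqrt n+1$ messages. By Theorem~\ref{mainthm}, two blocks carry at least
$n^{2-o(1)}$ messages. To leading order this is the rate of a Hadamard code,
which corrects fewer than $n/4$ errors.
\end{example}

\begin{remark}
The Singleton bound is valid for both the one-shot and the zero-error capacity
of a Hamming channel~\cite{rk}. Theorem~\ref{mainthm} shows that the Plotkin
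bound behaves differently, already in the leading term of the rate. We have not
tried to optimize the constants, and the statement is of interest only for very
small $\eps$.
\end{remark}

\subsection{Shannon Capacity and Schrijver's Number}

\begin{corollary}\label{corschrijver}
There is an absolute constant $c$ with the following property. For every real
$s \ge 5$ and every $n \ge s^2$, the confusability graph $G$ of the binary
channel $\HH\langle n,1/(s-1)\rangle$ satisfies
$$\vartheta'(G) \le s \qquad \mbox{and} \qquad
\Theta(G) \ge \sqrt{\alpha(G\boxtimes G)} \ge s^2\cdot 2^{-c\sqrt{\log_2 s}}.$$
In particular, if $\beta<2$, then there is no constant $C$ such that
$\Theta(G) \le C\,\vartheta'(G)^\beta$ for all graphs $G$, or even for all
confusability graphs of binary Hamming channels.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{propplotkin} and Theorem~\ref{mainthm} with $q=2$ and
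$\eps=1/(s-1)$. In this case $\log_2 s-3 \le L \le \log_2 s$.
\end{proof}

The graphs of Corollary~\ref{corschrijver} are large. Working with the obtuse
system itself gives a gap that is polynomial in the number of vertices. Recall
from~\cite{lovasz} that $\vartheta(G)\vartheta(\overline G) \ge M$ for every
graph $G$ on $M$ vertices, so that one of the two factors is at least
$M^{1/2}$.

\begin{corollary}\label{corgraphs}
For every $m \ge 2$ and $M:=2^{2m^2}$, the following hold.
\begin{enumerate}\setlength\itemsep{0em}
\item There is a graph $G$ on $M$ vertices such that $\vartheta'(G)$ and
$\vartheta'(\overline G)$ are both at most $1+2^{14m}M^{1/4}$.
\item There is a graph $G'$ on $2M$ vertices with
$\vartheta'(G') \le 1+2^{14m}M^{1/4}$ and $\Theta(G') \ge M^{1/2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $(u_x,v_x)_{x \in X}$ be the system of Corollary~\ref{corbalanced}, for
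which $1/\lambda=2^{14m}M^{1/4}$. Let $G$ be the graph on $X$ in which distinct
$x,y$ are adjacent when $\ip{u_x}{u_y}>-\lambda$. Then Lemma~\ref{lemvector}
applies to $G$ with the vectors $u_x$, and to $\overline G$ with the vectors
$v_x$. This proves the first part.

Let $G'$ consist of disjoint copies of $G$ and $\overline G$, together with all
edges between them. Non-adjacent vertices of $G'$ lie in the same copy. Hence
Lemma~\ref{lemvector} applies to $G'$, with the $u_x$'s on the first copy and
the $v_x$'s on the second, placed in a common space. For each $x \in X$, form
the pair consisting of $x$ in the first copy and $x$ in the second. These $M$
pairs are independent in $G'\boxtimes G'$, and so $\Theta(G') \ge M^{1/2}$.
\end{proof}

\section{Conclusions}\label{secconcl}

We have shown that, in the Plotkin range and for long blocks, the zero-error
capacity of a Hamming channel is asymptotically at least twice its one-shot
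capacity, and that two channel uses suffice for this gain. As a consequence,
the Shannon capacity of a graph can be almost the square of Schrijver's number.

Our results do not determine the capacity, and we leave three problems open.
\begin{itemize}\setlength\itemsep{0em}
\item For fixed $\eps>0$, does $\CAz(\HH\langle n,\eps\rangle)$ remain bounded
as $n \to \infty$? This would hold if $\Theta$ were bounded by some function of
$\vartheta'$.
\item Is the exponent $2$ optimal? Proposition~\ref{propupper} shows that
Theorem~\ref{thmsystem} cannot be improved substantially among exact systems,
but it says nothing about general ones. We do not know whether every
$(\lambda,\lambda)$-system has size at most $\lambda^{-4-o(1)}$.
\item Our codes are obtained by random sampling and random rounding. Can codes
with the parameters of Theorem~\ref{mainthm} be given explicitly?
\end{itemize}

\appendix

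\section{Proof of the Sampling Lemma}\label{Appe}

We use the following form of the matrix Chernoff inequality
\cite[Theorem 5.1.1]{tropp}.

\begin{theoremapp}\label{chernoff}
Let $Y_1,...,Y_k$ be independent random positive semidefinite $D\times D$
matrices with $\|Y_i\| \le R$ for all $i$. Then
$$\E\left\|\sum_{i=1}^kY_i\right\| \le
(e-1)\left\|\sum_{i=1}^k\E Y_i\right\|+R\ln D.$$
\end{theoremapp}

\begin{proof}[Proof of Lemma~\ref{lemsample}]
Denote the probability measure by $\pi$, and draw $z_1,...,z_N$ independently
from it. It suffices to show that $\E\|B\| \le 4A\sqrt{N(4+\ln N)}$.

For $S \subseteq \{1,...,N\}$, let $B_S$ be the matrix that agrees with $B$ on
the positions $(x,y)$ with $x \in S$ and $y \notin S$, and is zero elsewhere.
Each off-diagonal position is retained for exactly a quarter of the sets $S$,
and the diagonal of $B$ is zero. Hence $B$ is four times the average of the
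matrices $B_S$. By the triangle inequality and Jensen's inequality, it is
enough to prove that
\begin{equation}\label{eqgoal}
\E\|B_S\|^2 \le A^2N(4+\ln N) \qquad \mbox{for every $S$.}
\end{equation}

We may assume that $S$ and its complement are non-empty. Condition on the
points $z_y$ with $y \notin S$. The vectors
$w_x:=(\kappa(z_x,z_y))_{y \notin S}$, for $x \in S$, are then independent and
identically distributed, with $\|w_x\|^2 \le A^2N$. Their second moment matrix
$\Sigma:=\E[w_xw_x^\top]$ has entries
$$\Sigma_{yy'}=\int\kappa(z,z_y)\,\kappa(z,z_{y'})\,d\pi(z).$$
Since $\|B_S\|^2=\|\sum_{x \in S}w_xw_x^\top\|$, Theorem~\ref{chernoff} bounds
the conditional expectation of $\|B_S\|^2$ by $(e-1)N\|\Sigma\|+A^2N\ln N$.

It remains to average $\|\Sigma\|$ over the points $z_y$. The diagonal entries
of $\Sigma$ are at most $A^2$. For $y \neq y'$, the entry $\Sigma_{yy'}$ is the
kernel of $K^2$ evaluated at two independent points. Thus
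$$\E[\Sigma_{yy'}^2]=\|K^2\|_\HS^2 \le \|K\|^2\,\|K\|_\HS^2 \le A^4/N^2.$$
There are fewer than $N^2$ such entries, and so the expected Frobenius norm of
the off-diagonal part of $\Sigma$ is at most $A^2$. Therefore
$\E\|\Sigma\| \le 2A^2$. Since $2(e-1)<4$, this proves (\ref{eqgoal}).
\end{proof}

\end{document}
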